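\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}^{+}_{k,n}}
\newcommand{\Hq}{\mathcal{H}_q}
\newcommand{\Fk}{\mathcal{F}^{\otimes n}_k}
\newcommand{\bg}{\boldsymbol{g}'}
\newcommand{\bQ}{\boldsymbol{Q}'}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A straightening rule for Hall--Littlewood functions and\\ the deformed Verlinde algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

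\begin{abstract}
Korff showed that noncommutative analogues of Macdonald polynomials turn the $k$-particle space of the periodic $q$-boson model into a commutative Frobenius algebra, and he presented this algebra as a quotient of the ring of symmetric polynomials. We give a short proof of these results. A division with remainder yields a straightening rule in the quotient, the straightening rule yields a Pieri rule, and the Pieri rule together with a count of dimensions yields a basis. The $q$-boson operators are then seen to be multiplication operators. Neither the Yang--Baxter equation nor any solution of the Bethe ansatz equations is used. Integrability and the completeness of the Bethe ansatz are obtained as consequences.
\end{abstract}

\section{Introduction}

The $\widehat{\mathfrak{sl}}(n)$ Verlinde ring at level $k$ has a basis labelled by the configurations of $k$ particles on a circle with $n$ sites. Korff and Stroppel \cite{KS} described its product in two ways: by Schur polynomials in the operators which move a particle to the next site, and by a quotient of the ring of symmetric polynomials in $k$ variables. Korff \cite{K} deformed both descriptions, replacing the particles by $q$-bosons and Schur functions by Hall--Littlewood functions. This article gives a direct proof of his theorem.

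\subsection{Review of previous results}

Fix $n>2$, an indeterminate $q$, and set $t=q^2$ and $\K=\mathbb{C}(q)$. For $k>0$ let $\A$ be the set of partitions $n\geq\lambda_1\geq\dots\geq\lambda_k\geq1$. These label a basis $\ket{\lambda}$ of the $k$-particle space $\Fk$ in the Fock module of the $q$-boson algebra $\Hq^{\otimes n}$. This algebra contains the hopping operators $a_1,\dots,a_n$, the noncommutative Macdonald polynomials $\bQ_\lambda$, and an element $C$ which commutes with the $a_i$ and acts on $\Fk$ as the scalar $t^k$. Sections 2 and 3 contain these definitions, and those of $\lambda^*$ and $b_\lambda$.

Let $P_\lambda,Q_\lambda\in\Lambda:=\K[x_1,\dots,x_k]^{\mathfrak{S}_k}$ be the Hall--Littlewood polynomials, write $\bar Q_\lambda=Q_\lambda(x;t^{-1})$, and define the ideal
\begin{equation}\label{ideal}
I=\langle Q_{(n)}+t^k-1,\;Q_{(n+1)}+t^k\bar Q_{(1)},\;\dots,\;Q_{(n+k-1)}+t^k\bar Q_{(k-1)}\rangle\subset\Lambda .
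\end{equation}
The following statement combines the two main theorems announced in \cite[Sections 1.2 and 1.3]{K}. We label the basis as in \cite[Section 7.3]{K}, where they are proved, and $\lambda'$ denotes the conjugate partition.

\begin{theorem}[Korff]\label{main}\leavevmode
\begin{enumerate}
\item[(i)] The $\bQ_\lambda$ commute in $\Hq^{\otimes n}$. Each is a polynomial in the $a_i$ plus a scalar multiple of $C$.
\item[(ii)] The product and bilinear form
\[
\ket{\lambda}\circledast\ket{\mu}:=\bQ_{\lambda'}\ket{\mu},\qquad
\eta(\ket{\lambda},\ket{\mu}):=\delta_{\lambda\mu^*}/b_\lambda,\qquad\lambda,\mu\in\A,
\]
make $\Fk$ a commutative Frobenius algebra $\mathfrak{F}_{n,k}$ with unit $\ket{n^k}$. In particular, $\bQ_{\lambda'}\ket{n^k}=\ket{\lambda}$.
\item[(iii)] The map $\ket{\lambda}\mapsto[P_\lambda]$ is an algebra isomorphism $\mathfrak{F}_{n,k}\cong\Lambda/I$.
\end{enumerate}
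\end{theorem}

In \cite{K} part (iii) is stated over the field $\Bbbk$ of Puiseux series in $t$; that version follows by extending scalars. The term in $C$ can be removed from (i) without changing the product; see Remark \ref{central}. Korff also identifies $\Fk$ with a Kirillov--Reshetikhin module and the $\ket{\lambda}$ with its canonical basis. This interpretation is a separate result and is not needed here.

The proof in \cite{K} is spectral. Three Yang--Baxter equations give two commuting transfer matrices, which are linked by a $TQ$-relation and diagonalised by the algebraic Bethe ansatz. The radicality of $I$, the Nullstellensatz and a basis of $\Lambda/I$ are used to show that there are enough Bethe vectors. The theorem is then read off from a Verlinde-type formula.

A second route starts from the earlier work of van Diejen \cite{vD}, who treats the centre-of-mass version of the model for real $-1<t<1$. He solves the Bethe ansatz equations by minimising convex Morse functions and proves that the resulting eigenfunctions are orthogonal and complete. Van Diejen, Emsiz and Zurri\'an \cite{DEZ} explain how this gives a deformed fusion ring with an affine Pieri rule, and extend it to other root systems using affine Hecke algebras; see also \cite{vD2} for the norms of the eigenfunctions. There the algebra is defined as a ring of functions on the Bethe roots, so the presentation by \eqref{ideal} would require a further argument.

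\subsection{Deformed fusion matrices as multiplication operators}

Both routes require a complete set of solutions of the Bethe ansatz equations. We work only with the generators of $I$, and rely on two observations.
\begin{enumerate}
\item Modulo $I$, an entry $n$ at the front of the index of a Hall--Littlewood function can be replaced by an entry $0$ at the back. This follows from a division with remainder.
\item The generators of $I$ have degrees $n,\dots,n+k-1$. The Gaussian binomial coefficient formed from these degrees also enumerates the natural spanning set of $\Lambda/I$ by degree, which forces that set to be a basis.
\end{enumerate}
In this basis, multiplication by an elementary symmetric polynomial is given by the same formula as the action of a $q$-boson operator, and the theorem follows.

Several ingredients have precedents. The rule in the first observation is one of the affine straightening rules of \cite[Section 7.2]{K}, where it is checked on Bethe roots and transferred to $I$ by the Nullstellensatz. At $t=0$ it is a form of the rim hook rule of \cite{BCF}. The sorting argument in our Pieri rule and the adjointness argument for $\eta$ have counterparts in \cite[Section 2]{vD}. Comparing Hilbert series is a standard device of commutative algebra \cite{S}. For $t=0$, an algebraic proof of the basis theorem is contained in \cite{G}. Our contribution is the direct proof of the two observations, which makes integrability and spectral theory unnecessary.

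\subsection{Outline of the article}

\begin{description}
\item[\it Section 2.] We list the textbook facts about Gaussian binomials and Hall--Littlewood functions that we use. The proof of Theorem \ref{main} quotes nothing else.
\item[\it Section 3.] We define the $q$-boson operators, compute their action and express them in the $a_i$.
\item[\it Section 4.] We prove the two observations and the theorem. Afterwards we deduce the completeness of the Bethe ansatz.
\item[\it Section 5.] We compare the steps with those of the original proof.
\end{description}

\section{Preliminaries}

\subsection{$q$-numbers}

Set $(t)_m=(1-t)\cdots(1-t^m)$ and $\gb{m}{r}_t=(t)_m/((t)_r(t)_{m-r})$ for $0\leq r\leq m$, with $\gb{m}{r}_t=0$ for $r>m$. Then \cite[Chapter 3]{A}
\begin{equation}\label{gauss}
\gb{m}{r}_t=\sum_\nu t^{|\nu|}=\sum_\omega t^{\operatorname{inv}(\omega)} .
\end{equation}
Here $\nu$ runs over the partitions in an $r\times(m-r)$ rectangle, $\omega$ runs over the words with $r$ ones and $m-r$ zeros, and $\operatorname{inv}(\omega)$ counts the pairs in which a zero stands to the left of a one.

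\subsection{Partitions and particle configurations}

An element $\lambda\in\A$ is determined by its occupation numbers $m_i(\lambda)$, $i\in\Z_n$, which count the parts congruent to $i$ modulo $n$. Define $\lambda^*\in\A$ and $b_\lambda$ by
\[
m_i(\lambda^*)=m_{-i}(\lambda),\qquad b_\lambda=\prod_{i\in\Z_n}(t)_{m_i(\lambda)}=b_{\lambda^*}.
\]
Let $\tilde\lambda\in\Z_{\geq0}^k$ be obtained from $\lambda$ by deleting the parts equal to $n$ and appending as many zeros. The $\tilde\lambda$ are the partitions in a $k\times(n-1)$ rectangle, so \eqref{gauss} gives
\begin{equation}\label{count}
\sum_{\lambda\in\A}u^{|\tilde\lambda|}=\frac{(1-u^n)(1-u^{n+1})\cdots(1-u^{n+k-1})}{(1-u)(1-u^2)\cdots(1-u^k)} .
\end{equation}
Throughout, $\varepsilon=(\varepsilon_i)_{i\in\Z_n}$ is a vector of non-negative integers with sum $|\varepsilon|$. If $\varepsilon_i\leq m_i(\mu)$ for all $i$, we write $\mu^\varepsilon\in\A$ for the result of moving $\varepsilon_i$ particles from each site $i$ to site $i+1$. Thus $m_i(\mu^\varepsilon)=m_i(\mu)-\varepsilon_i+\varepsilon_{i-1}$. Sums involving $\mu^\varepsilon$ run over such $\varepsilon$ only.

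\subsection{Hall--Littlewood functions}

We have $\Lambda=\K[e_1,\dots,e_k]$, where the $e_r$ are the elementary symmetric polynomials and $e_r=0$ for $r>k$. For $\alpha\in\Z_{\geq0}^k$ put
\begin{equation}\label{R}
R_\alpha=\sum_{w\in\mathfrak{S}_k}w(x^\alpha\theta),\qquad\theta=\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}
This is an antisymmetric polynomial divided by the Vandermonde determinant. Hence it lies in $\Lambda$, and it is homogeneous of degree $|\alpha|$. We use the following facts from \cite[III.1 and III.2]{M}.
\begin{enumerate}
\item[(H1)] For a partition $\nu\in\Z_{\geq0}^k$ one has $P_\nu=(1-t)^kR_\nu/\prod_{i\geq0}(t)_{d_i}$, where $d_i$ entries of $\nu$ equal $i$, and $P_{(0^k)}=1$. In particular, for $\lambda\in\A$,
\[
Q_\lambda=b_\lambda P_\lambda=(1-t)^kR_\lambda,\qquad b_\lambda P_{\tilde\lambda}=(1-t)^kR_{\tilde\lambda}.
\]
\item[(H2)] The sum $(1-t)\sum_ix_i^r\prod_{j\neq i}\frac{x_i-tx_j}{x_i-x_j}$ equals $Q_{(r)}$ for $r>0$ and $1-t^k$ for $r=0$.
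\item[(H3)] In any number of variables, $P_\lambda=\sum_\mu w_{\lambda\mu}(t)s_\mu$, where $s_\mu=\det(e_{\mu'_i-i+j})$ is the Schur function. The inverse Kostka--Foulkes matrix $w_{\lambda\mu}(t)$ has entries in $\Z[t]$, and $w_{\lambda\mu}(0)=\delta_{\lambda\mu}$.
\end{enumerate}
If $\alpha_i=\alpha_{i+1}=c$, then $x^\alpha(x_{i+1}-tx_i)\theta$ changes sign when $x_i$ and $x_{i+1}$ are interchanged. Its symmetrisation is therefore zero, which gives the familiar exchange rule
\begin{equation}\label{exchange}
R_{(\dots,c,c+1,\dots)}=t\,R_{(\dots,c+1,c,\dots)} .
\end{equation}

\section{$q$-bosons and noncommutative Macdonald polynomials}

The definitions in this section are those of \cite[Section 3]{K}, with periodic boundary conditions.

\subsection{$q$-boson algebra}

The $\K$-algebra $\Hq$ is generated by $\beta$, $\beta^*$ and an invertible element $q^N$. With $\kappa:=q^{2N}$, the relations are
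\begin{equation}\label{rel}
q^N\beta=q^{-1}\beta q^N,\qquad q^N\beta^*=q\beta^*q^N,\qquad\beta^*\beta=1-\kappa,\qquad\beta\beta^*=1-t\kappa .
\end{equation}
The Fock module $\mathcal{F}$ has basis $\ket{m}$, $m\geq0$, with $\beta\ket{0}=0$ and otherwise
\begin{equation}\label{fock}
q^N\ket{m}=q^m\ket{m},\qquad\beta^*\ket{m}=(1-t^{m+1})\ket{m+1},\qquad\beta\ket{m}=\ket{m-1}.
\end{equation}
A subscript $i\in\Z_n$ refers to the $i$th factor of $\Hq^{\otimes n}$. We set $a_i=\beta^*_{i+1}\beta_i$ and $C=\kappa_1\cdots\kappa_n$. The vectors $\ket{\lambda}=\ket{m_1(\lambda)}\otimes\dots\otimes\ket{m_n(\lambda)}$ with $\lambda\in\A$ span $\Fk$, and $\mathcal{F}^{\otimes n}=\bigoplus_{k\geq0}\Fk$, where the summand $k=0$ is one-dimensional.

\begin{lemma}[faithfulness]\label{faithful}
The $\Hq^{\otimes n}$-module $\mathcal{F}^{\otimes n}$ is faithful.
\end{lemma}

\begin{proof}
By \eqref{rel}, every element of $\Hq$ is a finite sum $\sum_{s\geq0}(\beta^*)^sp_s(q^N)+\sum_{s>0}\beta^sp_{-s}(q^N)$ with Laurent polynomials $p_s$. If it annihilates $\mathcal{F}$, then $p_s(q^m)=0$ for all $s$ and all large $m$, so it is zero. Now take the $n$th tensor power of the injection $\Hq\to\operatorname{End}\mathcal{F}$.
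\end{proof}

\subsection{Affine quantum plactic polynomials}

For $r\in\Z$ define
\begin{equation}\label{g}
\bg_r=\sum_{|\varepsilon|=r}\frac{M_\varepsilon}{(t)_{\varepsilon_1}\cdots(t)_{\varepsilon_n}},\qquad
M_\varepsilon=(\beta_1^*)^{\varepsilon_n}a_1^{\varepsilon_1}\cdots a_{n-1}^{\varepsilon_{n-1}}\beta_n^{\varepsilon_n}
=\prod_{i\in\Z_n}(\beta^*_{i+1})^{\varepsilon_i}\prod_{i\in\Z_n}\beta_i^{\varepsilon_i}.
\end{equation}
The noncommutative Macdonald polynomials are obtained by substituting $\bg_r$ for $e_r$ in (H3):
\begin{equation}\label{Q}
\bQ_{\lambda'}=\sum_\mu w_{\lambda\mu}(t)\det(\bg_{\mu'_i-i+j}).
\end{equation}
We will prove that the $\bg_r$ commute before we use these determinants.

By \eqref{fock}, $\beta^*$ sends $(t)_m\ket{m}$ to $(t)_{m+1}\ket{m+1}$, while $\beta^s/(t)_s$ sends it to $\gb{m}{s}_t(t)_{m-s}\ket{m-s}$ if $s\leq m$ and to zero otherwise. In the rescaled basis $v_\mu:=b_\mu\ket{\mu}$ we therefore have
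\begin{equation}\label{action}
\bg_r\,v_\mu=\sum_{|\varepsilon|=r}\ \prod_{i\in\Z_n}\gb{m_i(\mu)}{\varepsilon_i}_t\;v_{\mu^\varepsilon}.
\end{equation}

The next lemma is used only for the second sentence of Theorem \ref{main}(i). Let $J$ be the span of the non-empty words in the $a_i$.

\begin{lemma}[polynomiality]\label{poly}
The space $J+\K+\K C$ is a subalgebra which contains every $\bg_r$.
\end{lemma}

\begin{proof}
Put $a_{ij}=\beta_j^*\beta_i$, so that $a_i=a_{i,i+1}$. For distinct $i,j,l$ the relations \eqref{rel} give
\[
a_{jl}a_{ij}=a_{il}(1-t\kappa_j),\qquad a_{ij}a_{jl}=a_{il}(1-\kappa_j),\qquad a_{ji}a_{ij}=(1-\kappa_i)(1-t\kappa_j).
\]
By the first two identities and induction along the circle, $J$ contains $a_{il}$ and $a_{il}\kappa_j$ for all distinct $i,j,l$. By the third, it contains $(1-\kappa_i)(1-t\kappa_j)$ and $[a_{ji},a_{ij}]=(1-t)(\kappa_j-\kappa_i)$. As $n>2$, it follows that $a_i\kappa_j=a_i\kappa_{i+2}+a_i(\kappa_j-\kappa_{i+2})\in J$ for all $i,j$.

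The $\kappa_j$ commute with the $a_i$ up to non-zero scalars. Hence $U=J+\K[\kappa_1,\dots,\kappa_n]$ is an algebra in which $J$ is an ideal. Moreover, $U/J$ is a quotient of $\K[X]/\langle(1-X)(1-tX)\rangle$, with $X$ mapping to the common class of the $\kappa_i$ and $X^n$ to that of $C$. Since $X^n$ takes different values at $1$ and $t^{-1}$, the classes of $1$ and $C$ span $U/J$. So $U=J+\K+\K C$.

Given $\varepsilon$, let $c=\varepsilon_j$ be a smallest entry. As $(\beta^*)^c\beta^c$ is a polynomial in $\kappa$, we have
\[
M_\varepsilon\in a_{j+1}^{\varepsilon_{j+1}-c}\cdots a_{j+n-1}^{\varepsilon_{j+n-1}-c}\;\K[\kappa_1,\dots,\kappa_n]\subset U.\qedhere
\]
\end{proof}

\section{The deformed Verlinde algebra}

\subsection{The straightening rule and the Pieri rule}

To make the generators of $I$ homogeneous we adjoin a variable $z$ of degree $n$. Set
\begin{equation}\label{B}
B_i=x_i^n\prod_{j\neq i}\frac{x_i-tx_j}{x_i-x_j}-z\prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j},\qquad
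f_r=(1-t)\sum_{i=1}^kx_i^rB_i .
\end{equation}
Apply (H2) with parameter $t$ to the first product and with parameter $t^{-1}$ to the second, noting that $(1-t)t^{k-1}=-t^k(1-t^{-1})$. This gives
\[
f_0=Q_{(n)}+z(t^k-1),\qquad f_r=Q_{(n+r)}+zt^k\bar Q_{(r)}\quad(r>0).
\]
Thus $f_r\in\Lambda[z]$ is homogeneous of degree $n+r$, and $I_z:=\langle f_0,\dots,f_{k-1}\rangle\subset\Lambda[z]$ specialises to $I$ at $z=1$. We write $\equiv$ for congruence modulo $I_z$.

\begin{lemma}[affine straightening rule]\label{rotate}
For every $\gamma\in\Z_{\geq0}^{k-1}$ we have $R_{(n,\gamma)}\equiv zR_{(\gamma,0)}$.
\end{lemma}

\begin{proof}
Let $\hat x_i$ denote the $k-1$ variables other than $x_i$. In \eqref{R}, group the terms of $R_{(n,\gamma)}$ by the value $i=w(1)$ and those of $R_{(\gamma,0)}$ by the value $i=w(k)$. This gives
\[
R_{(n,\gamma)}-zR_{(\gamma,0)}=\sum_{i=1}^kB_i\,R_\gamma(\hat x_i).
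\]
Now $R_\gamma(\hat x_i)$ is a polynomial in the $e_s(\hat x_i)=\sum_{j=0}^s(-x_i)^je_{s-j}$. Hence $R_\gamma(\hat x_i)=p(x_i)$ for some $p\in\Lambda[X]$ which does not depend on $i$. Replacing $p$ by its remainder on division by the monic polynomial $\prod_j(X-x_j)\in\Lambda[X]$, we may assume that $p=\sum_{r<k}c_rX^r$ with $c_r\in\Lambda$. The right-hand side is then $(1-t)^{-1}\sum_{r<k}c_rf_r\in I_z$.
\end{proof}

\begin{lemma}[Pieri rule in the quotient]\label{pieri}
For $\mu\in\A$ and $r\geq0$,
\begin{equation}\label{Pieri}
e_rR_{\tilde\mu}\equiv\sum_{|\varepsilon|=r}z^{\varepsilon_{n-1}}\prod_{i\in\Z_n}\gb{m_i(\mu)}{\varepsilon_i}_t\;R_{\widetilde{\mu^\varepsilon}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $e_r$ is symmetric, \eqref{R} gives $e_rR_{\tilde\mu}=\sum_\omega R_{\tilde\mu+\omega}$, summed over the $\omega\in\{0,1\}^k$ with $r$ ones. For $0\leq i<n$ the entries of $\tilde\mu$ equal to $i$ form a block of length $m_i(\mu)$. Consider the $\omega$ which have $\varepsilon_i$ ones in block $i$ for every $i$, and use \eqref{exchange} to move the ones to the front of each block. By \eqref{gauss}, these $\omega$ contribute $\prod_i\gb{m_i(\mu)}{\varepsilon_i}_tR_\nu$, where $\nu$ is obtained from $\tilde\mu$ by adding $1$ to the first $\varepsilon_i$ entries of each block $i$.

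The sequence $\nu$ is weakly decreasing, and exactly its first $\varepsilon_{n-1}$ entries equal $n$. Applying Lemma \ref{rotate} $\varepsilon_{n-1}$ times replaces these entries by zeros at the end. The result is $z^{\varepsilon_{n-1}}R_{\widetilde{\mu^\varepsilon}}$.
\end{proof}

\begin{example}
Let $n=3$ and $k=2$. For $\gamma=(2)$ the remainder is $p=e_1^2-e_2-e_1X$, so
\[
(1-t)(R_{(3,2)}-zR_{(2,0)})=(e_1^2-e_2)f_0-e_1f_1 .
\]
Hence $e_1R_{(2,2)}=R_{(3,2)}+R_{(2,3)}\equiv z(1+t)R_{(2,0)}$, which matches $\bg_1v_{(2,2)}=(1+t)v_{(3,2)}$ at $z=1$.
\end{example}

\subsection{A basis of the quotient}

\begin{proposition}[basis]\label{basis}
The classes $[R_{\tilde\lambda}]$ with $\lambda\in\A$ form a $\K$-basis of $\Lambda/I$.
\end{proposition}

\begin{proof}
The space $I_z+\sum_\lambda\K[z]R_{\tilde\lambda}$ contains the non-zero constant $R_{(0^k)}$. It is stable under multiplication by $z$ and, by Lemma \ref{pieri}, under multiplication by each $e_r$. Hence
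\begin{equation}\label{span}
\Lambda[z]=\sum_{\lambda\in\A}\K[z]R_{\tilde\lambda}+\sum_{r<k}f_r\Lambda[z].
\end{equation}
Let $T=\K[z,Y_0,\dots,Y_{k-1}]$ be a polynomial ring with $\deg Y_r=n+r$, and let it act on $\Lambda[z]$ through $Y_r\mapsto f_r$. The $R_{\tilde\lambda}$ are homogeneous, and the $f_r$ are homogeneous of positive degree. So \eqref{span} and induction on the degree show that the $R_{\tilde\lambda}$ generate $\Lambda[z]$ as a $T$-module.

We obtain a degree-preserving surjection onto $\Lambda[z]$ from the free $T$-module with one generator of degree $|\tilde\lambda|$ for each $\lambda\in\A$. By \eqref{count}, this free module has Hilbert series
\[
\frac{\sum_\lambda u^{|\tilde\lambda|}}{(1-u^n)\prod_{r=0}^{k-1}(1-u^{n+r})}=\frac{1}{(1-u^n)\prod_{r=1}^k(1-u^r)} .
\]
This is also the Hilbert series of $\Lambda[z]=\K[z,e_1,\dots,e_k]$. In each degree we thus have a surjection between spaces of the same finite dimension, and so the $R_{\tilde\lambda}$ are a $T$-basis of $\Lambda[z]$. Reducing modulo the maximal ideal $\langle z-1,Y_0,\dots,Y_{k-1}\rangle$ of $T$ proves the claim.
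\end{proof}

\subsection{Deformed fusion matrices and the Frobenius structure}

From now on $z=1$.

\begin{proof}[Proof of Theorem \ref{main}]
By (H1) and Lemma \ref{rotate}, $[P_\lambda]=[P_{\tilde\lambda}]$ for $\lambda\in\A$. Hence the linear map
\[
\phi:\Fk\to\Lambda/I,\qquad\ket{\lambda}\mapsto[P_\lambda],
\]
sends $v_\lambda$ to $(1-t)^k[R_{\tilde\lambda}]$ and $\ket{n^k}$ to $1$. It is bijective by Proposition \ref{basis}. Comparing \eqref{action} with \eqref{Pieri} gives
\begin{equation}\label{intertwine}
\phi(\bg_rv)=[e_r]\,\phi(v),\qquad v\in\Fk,\ r\geq0.
\end{equation}
So the $\bg_r$ commute on every $\Fk$, the case $k=0$ being trivial. By Lemma \ref{faithful} they commute in $\Hq^{\otimes n}$. Thus the elements \eqref{Q} are well defined and commute, and Lemma \ref{poly} completes the proof of (i).

By \eqref{Q}, \eqref{intertwine} and (H3),
\[
\phi(\ket{\lambda}\circledast\ket{\mu})=\phi(\bQ_{\lambda'}\ket{\mu})=[P_\lambda][P_\mu].
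\]
Therefore $\circledast$ is the product of $\Lambda/I$ transported along $\phi$. It is commutative and associative with unit $\ket{n^k}$, and (iii) holds.

The form $\eta$ is symmetric and non-degenerate, so it remains to prove its invariance. Extend it to $\mathcal{F}^{\otimes n}$ by making different particle numbers orthogonal. Then
\[
\eta(\beta_i^*\ket{\lambda},\ket{\mu})=\eta(\ket{\lambda},\beta_{-i}\ket{\mu}).
\]
Indeed, by \eqref{fock} both sides equal $1/b_\lambda$ if $\mu^*$ is $\lambda$ with one more particle at site $i$, and both vanish otherwise. It follows from \eqref{g} that the adjoint of $M_\varepsilon$ is $M_{\varepsilon^\vee}$, where $\varepsilon^\vee_i=\varepsilon_{-i-1}$. As $\varepsilon\mapsto\varepsilon^\vee$ only permutes the entries, each $\bg_r$ is self-adjoint. A polynomial in commuting self-adjoint operators is self-adjoint, so the same holds for each $\bQ_{\lambda'}$. This says that $\eta(u\circledast v,w)=\eta(u,v\circledast w)$ for all $u,v,w\in\Fk$, which proves (ii).
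\end{proof}

\begin{remark}[the element $C$]\label{central}
For $\lambda\in\A$ write $\bQ_{\lambda'}=p_\lambda(a)+c_\lambda C$ as in (i). The number $k$ is determined by $\lambda$. The elements $p_\lambda(a)+c_\lambda t^k$, taken for all $k$ together, are polynomials in the $a_i$ alone, commute, and define the same products $\circledast$. This is the existence statement exactly as worded in \cite[Section 1.2]{K}.

For the elements \eqref{Q} themselves the term in $C$ is needed. The formulae \eqref{fock} also define a module with basis $\ket{m}$, $m<0$. All $a_i$ annihilate both $\ket{0}^{\otimes n}$ and $\ket{{-1}}^{\otimes n}$, whereas $\bQ_{(n)}=\bg_n$ acts on these vectors by the different scalars $0$ and $(-t)^{-n}$.
\end{remark}

\begin{remark}[the limit $t=0$]
By \eqref{fock} and \eqref{g}, $\bg_r\ket{\mu}=\sum_{|\varepsilon|=r}\prod_i\gb{m_{i+1}(\mu^\varepsilon)}{\varepsilon_i}_t\ket{\mu^\varepsilon}$. So by (H3) the structure constants of $\mathfrak{F}_{n,k}$ lie in $\Z[t]$. At $t=0$ the matrix of $\bQ_\lambda$ becomes that of $\det(\bg_{\lambda_i-i+j})$, which is the affine plactic Schur polynomial used in \cite{KS} to describe the product of the Verlinde ring.
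\end{remark}

\subsection{Completeness of the Bethe ansatz}

The proof of the theorem is finished. We add that it also yields the idempotents found in \cite{K}. Embed $\K$ in the field $\Bbbk$ of Puiseux series by $q=t^{1/2}$, and put $D=|\A|=\binom{n+k-1}{k}$.

\begin{corollary}[idempotents]\label{bethe}
Exactly $D$ sets $y=\{y_1,\dots,y_k\}$ of $k$ distinct elements of $\Bbbk$ solve the Bethe ansatz equations $B_1(y)=\dots=B_k(y)=0$, and their elements are units of $\mathbb{C}[\![t]\!]$. One has $\mathfrak{F}_{n,k}\otimes\Bbbk\cong\Bbbk^D$, and the Bethe vectors $\mathfrak{b}(y)=\sum_{\lambda\in\A}Q_\lambda(y^{-1})\ket{\lambda}$ are non-zero multiples of the $D$ primitive idempotents. In particular, they form an $\eta$-orthogonal eigenbasis for the $\bQ_\lambda$.
\end{corollary}

\begin{proof}
By \eqref{B}, evaluation at a solution $y$ annihilates $I$, so it defines a character $\chi_y$ of the $D$-dimensional algebra $\mathfrak{F}_{n,k}\otimes\Bbbk$. Different sets give different characters, so there are at most $D$ solutions.

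For units $y_i\in\mathbb{C}[\![t]\!]$ the equations read
\begin{equation}\label{bae}
y_i^n\prod_{j\neq i}\frac{y_i-ty_j}{ty_i-y_j}=1,\qquad i=1,\dots,k.
\end{equation}
At $t=0$ they become $y_i^{n+k}=(-1)^{k-1}y_1\cdots y_k$; compare with \cite{KS}. The $k$-element subsets of $\mathbb{C}^\times$ solving this system are the sets $cZ$, where $Z$ consists of $k$ distinct $(n+k)$th roots of unity and $c^n=(-1)^{k-1}\prod_{\zeta\in Z}\zeta$. There are $n\binom{n+k}{k}$ pairs $(c,Z)$, and each set arises from $n+k$ of them, which gives $D$ sets. The logarithmic Jacobian of \eqref{bae} at $t=0$ is the matrix $((n+k)\delta_{ij}-1)$, with determinant $n(n+k)^{k-1}\neq0$. By the formal implicit function theorem each set lifts to a solution in $\mathbb{C}[\![t]\!]$. Hence there are exactly $D$ solutions, and $\mathfrak{F}_{n,k}\otimes\Bbbk\cong\Bbbk^D$.

Multiplying the equations \eqref{bae} gives $e_k(y)^n=1$. Reversing the order of the variables in \eqref{R} gives $R_{\mu^*}(x^{-1})=e_k^{-n}R_{\tilde\mu}(x)$. By (H1), therefore, $\eta(\mathfrak{b}(y),\ket{\mu})=P_{\tilde\mu}(y)=\chi_y(\ket{\mu})$. On the other hand, the primitive idempotent $\mathfrak{e}_y$ belonging to $\chi_y$ satisfies $\eta(\mathfrak{e}_y,v)=\chi_y(v)\,\eta(\mathfrak{e}_y,\ket{n^k})$ by invariance. Since $\eta$ is non-degenerate, $\mathfrak{e}_y=\eta(\mathfrak{e}_y,\ket{n^k})\,\mathfrak{b}(y)$.
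\end{proof}

\section{Conclusions}

The algebra structure comes from the single identity \eqref{intertwine}: the $k$-particle space of the $q$-boson model is the regular representation of $\Lambda/I$. The table shows what takes the place of each step of the spectral argument.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
statement & proof in \cite{K} & proof here\\
\hline\hline
straightening rule & radicality, Nullstellensatz & division with remainder\\
\hline
basis of $\Lambda/I$ & straightening, triangularity & Pieri rule, Hilbert series\\
\hline
$\bg_r$ acts as $e_r$ & $TQ$-relation, complete Bethe ansatz & \eqref{action} and \eqref{Pieri} agree\\
\hline
the $\bg_r$ commute & Yang--Baxter equation & $\Lambda/I$ is commutative\\
\hline
invariance of $\eta$ & deformed Verlinde formula & reflection of the circle\\
\hline
\end{tabular}
\end{center}

\end{document}
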